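\documentclass[11pt]{article}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Sine}{\operatorname{Sine}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\rhoS}{\rho^{(2)}}

\title{A H\"older Bound and a Pascal Rule for the\\
$\Sine_\beta$ Pair Correlation Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Fang on the pair correlation function of the $\Sine_\beta$ process.  The first is joint continuity in the inverse temperature and the separation on $(0,\infty)\times\R$.  Counting points of the Palm process gives an explicit H\"older bound in the separation, and this upgrades the separate continuity proved by Qu and Valk\'o.

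The second is the identity, for $\beta=2n$, between the Qu--Valk\'o power series and Forrester's Selberg integral.  One integration by parts shows that a triangular array of Selberg integrals obeys the Pascal rule $zf_{p,q}=f_{p+1,q}-f_{p,q+1}$.  The apex of the triangle is therefore an alternating binomial sum of its base.  After continuation in one exponent, the apex is Forrester's integral and the sum is the Qu--Valk\'o series.  No transformation between differential systems is needed.
\end{abstract}

\medskip
\noindent\textbf{Keywords.} $\Sine_\beta$ process; pair correlation; Selberg integral; three-term relation; H\"older continuity.\\
\noindent\textbf{2020 Mathematics Subject Classification.} 60B20, 60G55, 33C45.

\section{Introduction}

The $\Sine_\beta$ process describes the local statistics of beta ensembles in the bulk of the spectrum.  Qu and Valk\'o~\cite{QuValko} expressed its pair correlation function $\rhoS_\beta$, for every $\beta>0$, as an expectation over a diffusion.  They deduced that $\rhoS_\beta(0,\lambda)$ is continuous in each of $\beta$ and $\lambda$, and for $\beta=2n$ they expanded it in a power series generated by a matrix recursion.  The first version of their paper asked whether the continuity is joint for all $\beta>0$.  It also asked for a direct link between the series and the integral formula of Forrester~\cite{Forrester1992,Forrester1994,ForresterBook}.

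Fang~\cite{Fang} settled both questions.  Later, Li, Qu, Valk\'o and Vir\'ag~\cite{LQVV} proved holomorphy in $\beta$, with joint continuity off the diagonal, by means of decay estimates for the Fourier coefficients of the phase.  The series and the integral can also be matched indirectly, by identifying each with $\rhoS_{2n}$.  That route combines~\cite{QuValko} with Forrester's Jack polynomial computation and a convergence result of Assiotis and Najnudel~\cite{AN}.

The two theorems below are Fang's.  Our purpose is to simplify their proofs.

\begin{theorem}[Joint continuity]\label{thm:cont}
For $\lambda\ne0$, let $\rhoS_\beta(0,\lambda)$ be given by the Qu--Valk\'o formula~\eqref{eq:palm}, and set $\rhoS_\beta(0,0)=0$.  Then $(\beta,\lambda)\mapsto\rhoS_\beta(0,\lambda)$ is continuous on $(0,\infty)\times\R$.
\end{theorem}

The argument in~\cite{Fang} passes through stochastic order and joint weak continuity of the laws of the diffusion.  We bound the increments of $\rhoS_\beta$ in $\lambda$ directly, and the theorem follows by the triangle inequality.

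For the second theorem, fix $n\ge1$ and let $N=2n$.  For $u\in(0,1)^N$ write
\begin{equation}\label{eq:weight}
 W_n(u):=\prod_{j=1}^N\bigl(u_j(1-u_j)\bigr)^{-1+1/n}\prod_{1\le j<k\le N}|u_j-u_k|^{2/n},
 \qquad
 T(u):=\sum_{j=1}^Nu_j-n,
\end{equation}
and, with all integrals in $u$ taken over this cube, set
\begin{equation}\label{eq:GD}
 G_n(\lambda):=\frac{\int\ee^{\ii\lambda T}W_n\,du}{\int W_n\,du},
 \qquad
 D_n:=\frac{n^{2n}(n!)^3}{(2n)!\,(3n)!}.
\end{equation}
Let $v_n,s_j\in\C^n$ be the Qu--Valk\'o vectors defined in Section~\ref{sec:series}.  The two sides of the next identity are the Qu--Valk\'o and Forrester expressions for $4\pi^2\rhoS_{2n}(0,\lambda)$.

\begin{theorem}[Direct equivalence]\label{thm:equiv}
Let $n\ge1$.  The series below converges at every $\lambda\in\C$, and
\begin{equation}\label{eq:equiv}
 2\sum_{j\ge1}v_n^Ts_{2j}\lambda^{2j}=D_n\lambda^{2n}G_n(\lambda).
\end{equation}
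\end{theorem}

The only earlier direct proof we know is that of~\cite{Fang}.  It applies a Krawtchouk transform to the Qu--Valk\'o system and a binomial transform to a Selberg system, constructs an intertwiner between the results, and matches Frobenius solutions.  Our starting point is that the entries of $v_n$ are, up to a common factor, the weights of an $N$th finite difference.  This suggests looking for an array $f_{p,q}(z)$, $p+q\le N$, with
\[
 zf_{p,q}=f_{p+1,q}-f_{p,q+1},
\]
having the Selberg integral at its apex and the Qu--Valk\'o solution along its base.  Such an array is obtained by dividing the integrand by $1-u_j$ for $p$ of the variables and by $u_j$ for $q$ others.  To make these integrals converge we raise the exponent of $u_j(1-u_j)$ by a parameter $t$, and we return to $t=0$ by the identity theorem.

The integration by parts behind the rule is Aomoto's method~\cite{Aomoto}.  The closest precedent is the work of Forrester and Ito~\cite[Lemma~3.3 and Corollary~3.4]{ForresterIto}, who prove three-term relations for a two-index family of Selberg integrals and iterate them into binomial sums.  Our rule is a confluent relation of that kind.  Matrix differential equations for Selberg integrals are also well known~\cite{ForresterRains,ForresterKumar}.  What we add is the observation that a single three-term relation produces both the Qu--Valk\'o recursion and the weights $v_n$.

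Section~\ref{sec:prelim} states what we take from~\cite{QuValko}, and Section~\ref{sec:cont} contains the proof of Theorem~\ref{thm:cont}.  The proof of Theorem~\ref{thm:equiv} occupies Sections~\ref{sec:recursion}--\ref{sec:equiv} and uses only the definitions of the two sides.

\section{Preliminaries on the Qu--Valk\'o formulas}\label{sec:prelim}

\subsection{The diffusion and the Palm process}

Fix $\beta>0$.  Let $Z$ be a two-sided complex Brownian motion with independent standard real and imaginary parts.  For $\lambda\in\R$, let $X_\lambda:=\alpha_\lambda(0)$, where $\alpha_\lambda$ is the strong solution of
\[
 d\alpha_\lambda=\lambda\frac\beta4\ee^{\beta u/4}\,du-\frac\beta2\sin\alpha_\lambda\,du
 +\Re\bigl[(\ee^{-\ii\alpha_\lambda}-1)\,dZ\bigr],
 \qquad\lim_{u\to-\infty}\alpha_\lambda(u)=0.
\]
The Qu--Valk\'o formula~\cite[Theorem~1 and the display following it]{QuValko} reads, for $\lambda\ne0$,
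\begin{equation}\label{eq:palm}
 \rhoS_\beta(0,\lambda)=C_\beta\,\E\,h(X_{|\lambda|}),
 \qquad
 h(x):=|\sin(x/2)|^\beta,
 \qquad
 C_\beta:=\frac{2^\beta\,\Gamma(1+\beta/2)^2}{4\pi^2\,\Gamma(1+\beta)}.
\end{equation}
We use three further facts from that paper, numbered as in its revised version.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, $\lambda\mapsto X_\lambda$ is continuous and strictly increasing, and $X_0=0$ \cite[Proposition~7]{QuValko}.
\item Let $\Theta$ be independent of $Z$, with density $2\pi C_\beta h$ on $[0,2\pi)$.  Then
\[
 \Xi:=\{\lambda\in\R:X_\lambda\in\Theta+2\pi\mathbb Z\}
\]
has the reduced Palm distribution of $\Sine_\beta$, so its intensity is $2\pi\rhoS_\beta(0,\lambda)$ \cite[Section~2.1 and Proposition~9]{QuValko}.  This builds on work of Li and Valk\'o~\cite{LiValko}.
\item For fixed $\lambda\ne0$, the function $\beta\mapsto\rhoS_\beta(0,\lambda)$ is continuous \cite[Theorem~3]{QuValko}.
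\end{enumerate}
Since $X_0=0$, formula~\eqref{eq:palm} also holds at $\lambda=0$ under the convention $\rhoS_\beta(0,0)=0$.

\subsection{The even-beta recursion}\label{sec:series}

The $n\times n$ matrices $A_n$ and $B_n$ are respectively tridiagonal and diagonal, with
\[
 [A_n]_{k,k-1}=\tfrac12k(k+n),\qquad
 [A_n]_{k,k}=-k^2,\qquad
 [A_n]_{k,k+1}=\tfrac12k(k-n),\qquad
 [B_n]_{k,k}=k.
\]
Let $e_n=(1,0,\ldots,0)^T$ and $[v_n]_k=(-1)^k\binom N{n+k}/\binom Nn$ for $1\le k\le n$.  The vectors $s_j$ of \cite[Theorem~5]{QuValko} are
\begin{equation}\label{eq:s}
 s_0=-\frac{n+1}2A_n^{-1}e_n,
 \qquad
 s_j=\ii\Bigl(jI-\frac2nA_n\Bigr)^{-1}B_ns_{j-1},\quad j\ge1.
\end{equation}
The existence of these inverses is rechecked in Lemma~\ref{lem:zero}.

\section{A H\"older bound and joint continuity}\label{sec:cont}

\begin{proposition}[H\"older bound]\label{prop:holder}
For $\beta>0$ and $\lambda,\mu\in\R$,
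\begin{equation}\label{eq:holder}
 \bigl|\rhoS_\beta(0,\mu)-\rhoS_\beta(0,\lambda)\bigr|
 \le C_\beta\Bigl(\frac{\beta+1}2\,|\mu-\lambda|\Bigr)^{\beta/(\beta+1)}.
\end{equation}
\end{proposition}

\begin{proof}
By evenness we may assume $0\le\lambda<\mu$.  By (i), the conditional mean number of points of $\Xi$ in $(\lambda,\mu]$, given $Z$, is $2\pi C_\beta\int_{X_\lambda}^{X_\mu}h(x)\,dx$.  By (ii) and~\eqref{eq:palm}, the intensity of $\Xi$ is at most $2\pi C_\beta$.  Hence $\E\int_{X_\lambda}^{X_\mu}h(x)\,dx\le\mu-\lambda$.

Put $\sigma=1+1/\beta$.  The function $h^\sigma=|\sin(x/2)|^{\beta+1}$ is $C^1$, and $|(h^\sigma)'|\le\frac{\beta+1}2h$.  Jensen's inequality and the bound $|a-b|^\sigma\le|a^\sigma-b^\sigma|$ for $a,b\ge0$ give
\[
 \bigl|\E h(X_\mu)-\E h(X_\lambda)\bigr|^\sigma
 \le\E\bigl|h^\sigma(X_\mu)-h^\sigma(X_\lambda)\bigr|
 \le\frac{\beta+1}2\,(\mu-\lambda).\qedhere
\]
\end{proof}

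\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $(\gamma,\mu)\to(\beta,\lambda)$ with $\beta>0$.  Then $\rhoS_\gamma(0,\mu)-\rhoS_\gamma(0,\lambda)\to0$ by~\eqref{eq:holder}.  The difference $\rhoS_\gamma(0,\lambda)-\rhoS_\beta(0,\lambda)$ tends to $0$ by (iii) if $\lambda\ne0$, and it vanishes if $\lambda=0$.
\end{proof}

\section{A deformation of the Qu--Valk\'o recursion}\label{sec:recursion}

As in~\cite{Fang}, we let the index $k$ run from $-n$ to $n$.  Let $V$ be the space of complex functions on $\{-n,\ldots,n\}$, identified by interpolation with the polynomials in $k$ of degree at most $N$.  The $N$th difference
\begin{equation}\label{eq:Delta}
 \Delta P:=\sum_{k=-n}^n(-1)^{n-k}\binom N{n+k}P(k)
\end{equation}
equals $N!$ times the coefficient of $k^N$ in $P\in V$.  For $t\in\C$, define operators on $V$ by $(KP)(k):=kP(k)$ and
\begin{equation}\label{eq:L}
\begin{split}
 (L_tP)(k):={}&(n+k)\Bigl(t+\frac kn\Bigr)\bigl(P(k-1)-P(k)\bigr)\\
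 &+(n-k)\Bigl(t-\frac kn\Bigr)\bigl(P(k+1)-P(k)\bigr),
\end{split}
\end{equation}
for $|k|\le n$.  The values $P(\pm(n+1))$ enter with coefficient zero.  Up to a scalar, $L_t$ is the difference operator of the Hahn polynomials~\cite[Section~9.5]{KLS}; we need only its familiar triangularity.  Let $\Omega:=\{t\in\C:\Re t>-1/N\}$.

\begin{lemma}[Triangularity]\label{lem:triangular}
For $t\in\Omega$, the recursion
\begin{equation}\label{eq:P}
 P_0^t=1,\qquad(jI-L_t)P_j^t=KP_{j-1}^t,\quad j\ge1,
\end{equation}
has a unique solution in $V$, and each $P_j^t$ is holomorphic in $t\in\Omega$.  At $t=0$,
\begin{equation}\label{eq:leading}
 \Delta P_j^0=0\quad(j<N),\qquad
 \Delta P_N^0=\frac{n^{2n}\,n!}{(3n)!}=\binom NnD_n.
\end{equation}
\end{lemma}

\begin{proof}
Regrouping~\eqref{eq:L} gives
\[
 (L_tP)(k)=\Bigl(nt+\frac{k^2}n\Bigr)\bigl(P(k+1)-2P(k)+P(k-1)\bigr)
 -(t+1)k\bigl(P(k+1)-P(k-1)\bigr).
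\]
Therefore
\begin{equation}\label{eq:eigen}
 L_tk^d=-d\Bigl(2t+\frac{N+1-d}n\Bigr)k^d+\text{terms of lower degree},
 \qquad0\le d\le N.
\end{equation}
For $t\in\Omega$ these eigenvalues have nonpositive real part.  So $(jI-L_t)^{-1}$ exists for $j\ge1$, is holomorphic in $t$, and preserves degrees.

For $1\le j\le N$ it follows that $P_j^0$ has degree $j$.  Its leading coefficient is that of $P_{j-1}^0$ divided by $j+j(N+1-j)/n=j(3n+1-j)/n$.  Thus $\Delta P_j^0=0$ for $j<N$, and $\Delta P_N^0=\prod_{j=1}^Nn/(3n+1-j)$.
\end{proof}

\begin{lemma}[The Qu--Valk\'o coefficients]\label{lem:zero}
The vectors~\eqref{eq:s} are well defined, and
\begin{equation}\label{eq:vs}
 2v_n^Ts_{2j}=(-1)^{n+j}\binom Nn^{-1}\Delta P_{2j}^0,\qquad j\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Write $P^+=(P(1),\ldots,P(n))^T$.  We have
\[
 (L_0P)(k)=\frac kn\bigl((k+n)P(k-1)-2kP(k)+(k-n)P(k+1)\bigr),
\]
so $(L_0P)^+=\frac2nA_nP^+$ whenever $P(0)=0$.  The reflection $k\mapsto-k$ commutes with $L_0$ and anticommutes with $K$.  In particular, $\frac2nA_n$ is the matrix of $L_0$ on odd functions.  Its eigenvalues are those in~\eqref{eq:eigen} with $d$ odd.  They are negative, so the inverses in~\eqref{eq:s} exist.

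The row sums of $A_n$ give $A_n\mathbf1=-\frac{n+1}2e_n$, hence $s_0=\mathbf1=(P_0^0)^+$.  For $j\ge1$, the equation~\eqref{eq:P} at $k=0$ says that $P_j^0(0)=0$.  The equations at $k=1,\ldots,n$ then read
\[
 \Bigl(jI-\frac2nA_n\Bigr)(P_j^0)^+=B_n(P_{j-1}^0)^+.
\]
Thus $s_j=\ii^j(P_j^0)^+$ for all $j$.  Finally, reflection and induction give $P_j^0(-k)=(-1)^jP_j^0(k)$.  Pairing the terms $\pm k$ in~\eqref{eq:Delta} yields~\eqref{eq:vs}.
\end{proof}

\section{A Pascal triangle of Selberg integrals}\label{sec:pascal}

Deform the weight to
\[
 W_{n,t}(u):=W_n(u)\prod_{j=1}^N\bigl(u_j(1-u_j)\bigr)^t.
\]
In this section $t>2$ is real.  Put
\[
 b_p:=t-1+\frac pn,\qquad c_p:=b_1b_2\cdots b_p,\qquad c_0:=1,
\]
so that the exponent of $u_j(1-u_j)$ in $W_{n,t}$ is $b_1>1$.  For $z\in\C$ write $\langle\phi\rangle:=\int\phi\,\ee^{zT}W_{n,t}\,du$.  For $p,q\ge0$ with $p+q\le N$, define
\begin{equation}\label{eq:f}
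 \phi_{p,q}:=\prod_{j=1}^p\frac1{1-u_j}\prod_{j=p+1}^{p+q}\frac1{u_j},
 \qquad
 f_{p,q}(z):=c_pc_q\langle\phi_{p,q}\rangle.
\end{equation}
Each $f_{p,q}$ is entire.  Since $\ee^{zT}W_{n,t}$ is symmetric, $\langle\phi_{p,q}\rangle$ does not depend on which $p+q$ distinct variables carry the factors.

\begin{lemma}[Pascal rule]\label{lem:pascal}
If $p+q<N$, then
\begin{equation}\label{eq:pascal}
 zf_{p,q}=f_{p+1,q}-f_{p,q+1}.
\end{equation}
\end{lemma}

\begin{proof}
The variable $x:=u_N$ does not occur in $\phi_{p,q}$.  As a function of $x$, the product $\phi_{p,q}\ee^{zT}W_{n,t}$ is absolutely continuous on $[0,1]$ and vanishes at both ends.  Integrating its $x$-derivative over the cube gives
\begin{equation}\label{eq:ibp}
 0=z\langle\phi_{p,q}\rangle+b_1\langle\phi_{p,q+1}\rangle-b_1\langle\phi_{p+1,q}\rangle
 +\frac2n\sum_{j<N}\Bigl\langle\frac{\phi_{p,q}}{x-u_j}\Bigr\rangle.
\end{equation}
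Every integral converges absolutely, because $b_1>1$ and $|x-u_j|^{2/n-1}$ is integrable.

In the $j$th term of the sum, put $y=u_j$ and average over the exchange of $x$ and $y$.  Since
\[
 \frac1{x-y}\Bigl(\frac1{1-y}-\frac1{1-x}\Bigr)=-\frac1{(1-x)(1-y)},
 \qquad
 \frac1{x-y}\Bigl(\frac1y-\frac1x\Bigr)=\frac1{xy},
\]
that term equals $-\frac12\langle\phi_{p+1,q}\rangle$ for $j\le p$ and $\frac12\langle\phi_{p,q+1}\rangle$ for $p<j\le p+q$.  For $j>p+q$ it vanishes by antisymmetry.  As $b_1+p/n=b_{p+1}$, equation~\eqref{eq:ibp} becomes
\[
 z\langle\phi_{p,q}\rangle=b_{p+1}\langle\phi_{p+1,q}\rangle-b_{q+1}\langle\phi_{p,q+1}\rangle.
\]
Multiplying by $c_pc_q$ gives~\eqref{eq:pascal}.
\end{proof}

Let $F(z)\in V$ be the base of the triangle, that is, the function $k\mapsto f_{n+k,n-k}(z)$.

\begin{lemma}[The base of the triangle]\label{lem:base}
The function $F(0)\in V$ is constant in $k$, and
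\begin{equation}\label{eq:base}
 \Delta F=z^Nf_{0,0},\qquad zF'=(L_t+zK)F.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is~\eqref{eq:pascal} at $z=0$ with $p+q=N-1$.  Applying~\eqref{eq:pascal} $N$ times gives $z^Nf_{0,0}=\sum_p(-1)^{N-p}\binom Npf_{p,N-p}=\Delta F$.

Now let $p=n+k$ and $q=n-k$.  Differentiation in $z$ multiplies the integrand by
\[
 T=k-\sum_{j\le p}(1-u_j)+\sum_{j>p}u_j,
\]
and each summand cancels one factor of $\phi_{p,q}$.  Hence
\[
 f_{p,q}'=kf_{p,q}-pb_pf_{p-1,q}+qb_qf_{p,q-1},
\]
where a term with a negative index has coefficient zero and is omitted.  Multiply by $z$ and apply~\eqref{eq:pascal} to the last two terms:
\[
 zf_{p,q}'=zkf_{p,q}+pb_p(f_{p-1,q+1}-f_{p,q})+qb_q(f_{p+1,q-1}-f_{p,q}).
\]
Since $b_{n\pm k}=t\pm k/n$, this is the differential equation in~\eqref{eq:base}.
\end{proof}

\section{Analytic continuation and direct equivalence}\label{sec:equiv}

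\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Let $M_r(t):=\int T^rW_{n,t}\,du$.  For $t\in\Omega$ the integrand is dominated by the integrable function $n^rW_{n,-1/N}$, so $M_r$ is holomorphic on $\Omega$.

First take $t>2$ and expand $F(z)=\sum_jF_jz^j$.  By Lemma~\ref{lem:base}, $F_0$ is a constant $\kappa$ and $(jI-L_t)F_j=KF_{j-1}$ for $j\ge1$.  Lemma~\ref{lem:triangular} then gives $F_j=\kappa P_j^t$.  Comparing coefficients of $z^{N+r}$ in $\Delta F=z^Nf_{0,0}$, we get $\kappa\,\Delta P_{N+r}^t=M_r(t)/r!$.  The case $r=0$ eliminates $\kappa$:
\begin{equation}\label{eq:moments}
 M_0(t)\,\Delta P_{N+r}^t=\frac{M_r(t)}{r!}\,\Delta P_N^t,\qquad r\ge0.
\end{equation}
Both sides are holomorphic on the half-plane $\Omega$, so~\eqref{eq:moments} also holds at $t=0$.

By~\eqref{eq:leading}, \eqref{eq:vs} and~\eqref{eq:moments}, we have $v_n^Ts_{2j}=0$ for $1\le j<n$, and
\begin{equation}\label{eq:coeff}
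 2v_n^Ts_{2(n+r)}=D_n\,\frac{(-1)^r}{(2r)!}\,\frac{M_{2r}(0)}{M_0(0)},\qquad r\ge0.
\end{equation}
Replacing every $u_j$ by $1-u_j$ preserves $W_n$ and changes the sign of $T$, so the entire function $G_n$ is even.  The right side of~\eqref{eq:coeff} is the coefficient of $\lambda^{2r}$ in $D_nG_n(\lambda)$.  Thus the series in~\eqref{eq:equiv} is the Taylor series of $D_n\lambda^{2n}G_n(\lambda)$.
\end{proof}

\begin{remark}
Identity~\eqref{eq:coeff} is the coefficientwise form of the equivalence, obtained in~\cite{Fang} as a corollary.  The case $r=0$ and the vanishing of the lower coefficients are already in~\cite[Corollary~6]{QuValko}.
\end{remark}

\section{Discussion}

Like the argument in~\cite{Fang}, our proof of Theorem~\ref{thm:cont} starts from the monotonicity and the continuity in $\beta$ established by Qu and Valk\'o.  It needs the latter only for the scalar $\rhoS_\beta(0,\lambda)$, and it supplies a modulus of continuity valid on the whole line.  It does not give the joint weak continuity of the laws of $X_\lambda$, which~\cite{Fang} obtains along the way.

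In the even-beta problem, the usual auxiliary integrals are formed by multiplying the Selberg weight by elementary symmetric polynomials.  They satisfy a system different from that of Qu and Valk\'o, and most of the work in~\cite{Fang} lies in passing from one system to the other.  Dividing the weight, as in~\eqref{eq:f}, leads to the Qu--Valk\'o system in its original coordinates.  The cost is that $\langle\phi_{p,q}\rangle$ is no longer absolutely convergent at $t=0$ when $p+q\ge1$.  These integrals do not appear in~\eqref{eq:moments}, which is the only identity that has to be continued.  The constant $D_n$ comes from the diagonal entries in~\eqref{eq:eigen}, so Selberg's evaluation of $\int W_n\,du$ is not used.

\begin{thebibliography}{99}

\bibitem{Aomoto}
K.~Aomoto,
\emph{Jacobi polynomials associated with Selberg integrals},
SIAM J. Math. Anal. \textbf{18} (1987), 545--549.

\bibitem{AN}
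T.~Assiotis and J.~Najnudel,
\emph{Moments of C$\beta$E field partition function, $\Sine_\beta$ correlations and stochastic zeta},
arXiv:2602.08739, 2026.

\bibitem{Fang}
W.~Fang,
\emph{Joint continuity and Selberg--ODE equivalence for the $\Sine_\beta$ pair correlation function},
arXiv:2609.17596, 2026.

\bibitem{Forrester1992}
P.~J. Forrester,
\emph{Selberg correlation integrals and the $1/r^2$ quantum many-body system},
Nuclear Phys. B \textbf{388} (1992), 671--699.

\bibitem{Forrester1994}
P.~J. Forrester,
\emph{Addendum to ``Selberg correlation integrals and the $1/r^2$ quantum many-body system''},
Nuclear Phys. B \textbf{416} (1994), 377--385.

\bibitem{ForresterBook}
P.~J. Forrester,
\emph{Log-Gases and Random Matrices},
Princeton University Press, 2010.

\bibitem{ForresterIto}
P.~J. Forrester and M.~Ito,
\emph{Difference system for Selberg correlation integrals},
J. Phys. A \textbf{43} (2010), 175202; arXiv:1011.1650.

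\bibitem{ForresterKumar}
P.~J. Forrester and S.~Kumar,
\emph{Differential recurrences for the distribution of the trace of the $\beta$-Jacobi ensemble},
Physica D \textbf{434} (2022), 133220.

\bibitem{ForresterRains}
P.~J. Forrester and E.~M. Rains,
\emph{A Fuchsian matrix differential equation for Selberg correlation integrals},
Comm. Math. Phys. \textbf{309} (2012), 771--792.

\bibitem{KLS}
R.~Koekoek, P.~A. Lesky and R.~F. Swarttouw,
\emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues},
Springer, 2010.

\bibitem{LQVV}
Y.~Li, Y.~Qu, B.~Valk\'o and B.~Vir\'ag,
\emph{Analyticity of $\Sine_\beta$ pair correlations},
arXiv:2611.26344, 2026.

\bibitem{LiValko}
Y.~Li and B.~Valk\'o,
\emph{Operator level limit of the circular Jacobi $\beta$-ensemble},
Random Matrices Theory Appl. \textbf{11} (2022), 2250043.

\bibitem{QuValko}
Y.~Qu and B.~Valk\'o,
\emph{On the pair correlation function of the $\Sine_\beta$ process},
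arXiv:2509.15446, 2025; revised 2026.

\end{thebibliography}
\end{document}
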